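\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\im}{\operatorname{im}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\EIX}{\mathrm{EIX}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sv}{\mathrm S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{Cohomology rings of the exceptional symmetric space $\EIX$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present the mod 2 cohomology algebra of the symmetric space $\EIX=E_8/(E_7\cdot S^3)$ by four generators and four relations, and we compute the Steenrod squares on it. Two of the relations are the ones satisfied by the Stiefel--Whitney classes of the canonical bundle over the oriented Grassmannian $\widetilde G_{32,3}$. From this presentation we derive the integral cohomology ring of $\EIX$.
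\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\label{intro}

Apart from the Lie groups themselves, Cartan's list contains twelve compact, simply connected, irreducible symmetric spaces of exceptional type. Their rational cohomology can be read off from invariant theory (see \cite{Piccinni}), but most of them have $2$-torsion, and the mod 2 cohomology has been computed one space at a time. The Cayley plane and $G_2/SO(4)$ are treated by Borel and Hirzebruch \cite{BH}, EIV by Araki \cite{Araki}, EIII by Toda and Watanabe \cite{TW}, and EVII by Watanabe \cite{Watanabe}. Ishitoya and Toda \cite{IT} settled FI, Ishitoya \cite{IshitoyaEI,IshitoyaEII} settled EI and EII, and Nakagawa \cite{NakagawaEVI} settled EVI. To our knowledge, the three spaces EV, EVIII and EIX have remained open since then.

This paper deals with $\EIX=E_8/(E_7\cdot S^3)$. It has dimension $112$, and it is the last of the five exceptional quaternion-K\"ahler symmetric spaces. The projection $E_7\cdot S^3\to SO(3)$ defines an oriented $3$-plane bundle $\xi$ over $\EIX$, whose sphere bundle is the twistor space $Z=E_8/(E_7\cdot S^1)$. The ring $H^*(Z;\Z)$ was computed by Duan and Zhao \cite{DZ} and by Nakagawa \cite{Nakagawa}. Nakagawa names the cohomology of $\EIX$ as a motivation for his work and points to the Gysin sequence of $Z\to\EIX$ as the way to compute it. We know of no place where that computation is carried out.

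Here is our main result. The polynomials $g_r\in\Z_2[w_2,w_3]$ in it are the homogeneous components of $(1+w_2+w_3)^{-1}$.

\begin{theorem}\label{main}
There is an isomorphism of graded algebras
\[
H^*(\EIX;\Z_2)\cong\frac{\Z_2[w_2,w_3,y,z]}{\big(g_{30},\ g_{31},\ z^2+g_2^8y^2+g_{14}^2y+w_2^{20},\ y^4+g_6^4y^2+g_{14}^2z\big)},
\]
where $w_i=w_i(\xi)$, $|y|=12$ and $|z|=20$. If $W=1+w_2+w_3$, the total Steenrod squares of $y$ and $z$ are
\begin{align*}
Sq(y)&=yW^3+g_2^8W^2+zW+y^2,\\
Sq(z)&=zW^5+y^2W^4+g_{14}^2W^3+(g_2^8z+g_6^4y)W+z^2.
\end{align*}
\end{theorem}

Thus the subalgebra generated by $w_2$ and $w_3$ is the same as for the canonical bundle over the Grassmannian $\widetilde G_{32,3}$ of oriented $3$-planes in $\mathbb R^{32}$.

To state the integral result we need three polynomials that come from \cite{Nakagawa}:
\begin{align*}
r_{40}={}&9p^{10}+45p^7v+12p^5s+60p^4v^2+30p^2vs+10pv^3+3s^2,\\
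r_{48}={}&11p^{12}+60p^9v+21p^7s+105p^6v^2+60p^4vs+60p^3v^3\\
&+9p^2s^2+30pv^2s+5v^4,\\
r_{60}={}&9p^{15}+24p^{12}v+12p^{10}s-36p^7vs+40p^6v^3+12p^5s^2\\
&-120p^4v^2s+140p^3v^4-24p^2vs^2+40pv^3s+16v^5+8s^3.
\end{align*}

\begin{theorem}\label{integral}
Let $|e|=3$, $|p|=4$, $|v|=12$, $|s|=20$ and $\tau=p^4e^4+pe^8$. There is an isomorphism of graded rings
\[
H^*(\EIX;\Z)\cong\frac{\Z[e,p,v,s]}{\big(2e,\ e(p^7+\tau),\ e^3(p^6+e^8),\ r_{40}+\tau v,\ r_{48}+\tau s+e^8v^2,\ r_{60}\big)},
\]
under which $e$ and $p$ are the Euler class and the first Pontryagin class of $\xi$. As a group, $H^*(\EIX;\Z)\cong\Z^{120}\oplus\Z_2^{560}$.
\end{theorem}

Our starting point is the method by which Colovi\'c, Jovanovi\'c and Prvulovi\'c \cite{CJP}, following Basu and Chakraborty \cite{BC}, studied $\widetilde G_{2^t,4}$. One recovers the base of a sphere bundle from its total space. The image of the cohomology of the base has half the total dimension, which identifies it, and its generators together with the Euler class generate the cohomology of the base. We apply this to the twistor bundle, whose analogues were used for FI, EII and EVI in \cite{IT,IshitoyaEII,NakagawaEVI}.

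This method sees relations only modulo the Euler class, so a second step is needed. We show that $y$ and $z$ lie in a subalgebra on which the Steenrod squares induce another system of operations, of degrees $4i$, which again satisfy the Adem relations. This forces $g_{30}=g_{31}=0$. With the help of the Gr\"obner basis of Colovi\'c and Prvulovi\'c \cite{CP}, it also fixes every coefficient in the other two relations.

Section \ref{sec:prelim} collects what we need about $Z$, the polynomials $g_r$ and the Adem relations. The generators are found in Section \ref{sec:generators}. In Section \ref{sec:algebra} we prove Theorem \ref{main}, and deduce an additive basis, the cup-length and the Stiefel--Whitney classes of $\EIX$. Theorem \ref{integral} is proved in Section \ref{sec:integral}.

\section{Preliminaries}
\label{sec:prelim}

From now on $M=\EIX$, and cohomology has $\Z_2$ coefficients unless others are shown. We abbreviate $w_2$ to $a$ and $w_3$ to $b$. Angle brackets denote linear spans.

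\subsection{The twistor bundle}

Let $S^2\to Z\xrightarrow{\pi}M$ be the sphere bundle of $\xi$. Its Gysin sequence is
\begin{equation}\label{gysin}
\cdots\to H^{r-1}(Z)\xrightarrow{\pi_!}H^{r-3}(M)\xrightarrow{\cdot b}H^r(M)\xrightarrow{\pi^*}H^r(Z)\xrightarrow{\pi_!}H^{r-2}(M)\to\cdots,
\end{equation}
and $\pi_!$ is $H^*(M)$-linear. By \cite[Lemma 2.1]{CJP}, which holds for any sphere bundle over a base with finite-dimensional cohomology,
\begin{equation}\label{half}
\dim H^*(Z)=2\dim(\im\pi^*).
\end{equation}

The space $Z$ is a flag manifold with $240$ Schubert cells. We number the Dynkin diagram of $E_8$ so that $1,3,4,5,6,7,8$ is a chain and $2$ is adjacent to $4$. The Schubert class of the Weyl group element with reduced word $(i_1,\dots,i_l)$ is denoted by $[i_1,\dots,i_l]$.

\begin{theorem}[\cite{DZ,Nakagawa}]\label{thmZ}
There are classes $u,v,s,x$ of degrees $2,12,20,30$ such that
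\[
H^*(Z;\Z)=\Z[u,v,s,x]/\big(u^{15}-2x,\ r_{40},\ r_{48},\ \tfrac14r_{60}\big),
\]
where $p=u^2$, and the first three terms of $\frac14r_{60}$ are read as $9x^2+12u^9vx+6u^5sx$. Moreover, $u=[8]$ and $v=-[2,4,5,6,7,8]$.
\end{theorem}

We have written the relations as in \cite{Nakagawa}. In terms of the Schubert generators $y_1=[8]$, $y_6=[3,4,5,6,7,8]$ and $y_{10}$ of \cite{DZ}, one has $u=y_1$, $v=y_6-y_1^6$ and $s=y_{10}-2y_1^4y_6+y_1^{10}$.

We use the same letters for the mod 2 reductions. In $H^*(Z)$ the first three relations become
\begin{equation}\label{relZ}
u^{15}=0,\qquad s^2=u^{14}v,\qquad v^4=u^{12}v^2+u^{14}s,
\end{equation}
and the fourth expresses $x^2$ through $u$, $v$ and $s$. So the monomials
\begin{equation}\label{basisZ}
u^iv^js^kx^l,\qquad i<15,\ j<4,\ k<2,\ l<2,
\end{equation}
form a basis of $H^*(Z)$.

The bundle $\pi^*\xi$ is the sum of a trivial line bundle and the tangent bundle along the fibers. The Euler class of the latter is given by the highest root, which is the eighth fundamental weight, so it equals $\pm u$. Hence
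\begin{equation}\label{pullback}
\pi^*(a)=u\ \text{ in }H^2(Z),\qquad \pi^*(p_1(\xi))=u^2\ \text{ in }H^4(Z;\Z).
\end{equation}

\subsection{The polynomials $g_r$}

Put
\[
h_{16}=g_2^8=a^8,\qquad h_{24}=g_6^4=a^{12}+b^8,\qquad h_{28}=g_{14}^2=a^{14}+a^8b^4+a^2b^8.
\]
The formula $g_r=\sum_{2i+3j=r}\binom{i+j}{i}a^ib^j$ gives $g_{29}=0$ and
\begin{equation}\label{groebner}
g_{30}=ah_{28}+b^2h_{24},\quad g_{31}=bh_{28},\quad g_{33}=b^3h_{24},\quad g_{37}=a^8b^7,\quad g_{45}=b^{15}
\end{equation}
(cf.\ \cite[Lemma 4.2]{CJP}). The algebra
\[
C=\Z_2[a,b]/(g_{30},g_{31})
\]
is the quotient of the cohomology of the unoriented Grassmannian $G_{32,3}$ by the ideal $(w_1)$. By \cite[Proposition 3.4 and Theorem 3.5]{CP}, the five polynomials (\ref{groebner}) are a Gr\"obner basis for $(g_{30},g_{31})$, with leading monomials
\begin{equation}\label{LM}
a^{15},\quad a^{14}b,\quad a^{12}b^3,\quad a^8b^7,\quad b^{15}.
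\end{equation}
The monomials divisible by none of these are a basis of $C$. There are $155$ of them, and the top degree is $56$.

Wu's formula gives $Sq(a)=a+b+a^2$ and $Sq(b)=bW$. In particular,
\begin{equation}\label{Sq12}
Sq^1(a^ib^j)=i\,a^{i-1}b^{j+1},\qquad Sq^2(a^ib^j)=(i+j)\,a^{i+1}b^j+\tbinom i2a^{i-2}b^{j+2}.
\end{equation}

\begin{lemma}\label{Sq1C}
Let $C_0\subset C$ be the subalgebra generated by $a^2$ and $b$. The kernel of $Sq^1:C\to C$ is $C_0$ and has dimension $85$. The image is $bC_0$ and has dimension $70$. Moreover, $a^{2i}\notin bC_0$ for $i\leqslant14$.
\end{lemma}
\begin{proof}
Let $D=\Z_2[a^2,b]$. Then $\Z_2[a,b]=D\oplus aD$, and $Sq^1(\varphi+a\psi)=b\psi$ for $\varphi,\psi\in D$. As $b$ does not divide $g_{30}$, we have $b\psi\in(g_{30},bh_{28})$ exactly when $\psi\in(g_{30},h_{28})=(b^2h_{24},h_{28})$. The last two polynomials lie in $D$, so this means that $\psi$ belongs to the ideal $J$ which they generate in $D$. They are coprime, because $C$ is finite-dimensional. So the image $bC_0\cong D/J$ has dimension $(30\cdot28)/(4\cdot3)=70$, and the kernel has dimension $85$.

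In $C$ we have $ah_{28}=b^2h_{24}$ and $ab^2h_{24}=a^2h_{28}$. Thus $a\psi\in C_0$ for $\psi\in J$, and the kernel is $C_0$. Finally, the algebra $C_0/bC_0$ is generated by $a^2$ and has dimension $15$.
\end{proof}

\subsection{Adem relations}

Let $B$ be a space, and identify $H^*(B\times\mathbb RP^\infty)$ with $H^*(B)[X]$. For $c\in H^n(B)$ put
\[
\St_X(c)=\sum_{i=0}^nSq^i(c)X^{n-i}.
\]
This operation is multiplicative. If $Y$ is a second variable of degree one, then
\begin{equation}\label{BM}
\St_X\St_Y(c)=\sum_{i,j}Sq^jSq^i(c)\,X^{n+i-j}(Y^2+XY)^{n-i}
\end{equation}
is symmetric in $X$ and $Y$, and this symmetry is formally equivalent to the Adem relations on $c$. Indeed, the part of (\ref{BM}) with $i+j=k$ equals $\sum Sq^jSq^i(c)(Y^2+XY)^jX^{2i}$ times a power of $XY(X+Y)$. The symmetry of these sums is the Bullett--Macdonald form of the Adem relations \cite{BM}.

\section{A generating set for the algebra $H^*(\EIX)$}
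\label{sec:generators}

\subsection{Steenrod squares in $H^*(Z)$}

As in \cite{DZ2}, we compute squares of Schubert classes on Bott--Samelson manifolds. The facts we need are the following (see \cite{BS,Duan}). To a sequence $(i_1,\dots,i_m)$ of nodes of the Dynkin diagram there corresponds a closed manifold $\Gamma$ with a map $\Gamma\to Z$. The algebra $H^*(\Gamma)$ has generators $t_1,\dots,t_m$ of degree $2$, and the square-free monomials form a basis. One has $t_k^2=t_k\sum t_j$, where the sum is over those $j<k$ for which $i_j$ is adjacent to $i_k$. The Schubert class of an element $\omega$ pulls back to the sum of the monomials $t_{j_1}\cdots t_{j_l}$, $j_1<\dots<j_l$, for which $(i_{j_1},\dots,i_{j_l})$ is a reduced word of $\omega$.

\begin{proposition}\label{SqZ}
In $H^*(Z)$ we have
\[
Sq^2v=uv,\qquad Sq^4v=u^2v+u^8,\qquad Sq^8v\equiv s\pmod{u}.
\]
\end{proposition}
\begin{proof}
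By (\ref{basisZ}), $H^{14}(Z)=\langle uv,u^7\rangle$, and $Sq^4v=\alpha u^2v+\beta u^8$ for some $\alpha,\beta\in\Z_2$. We keep the names $u$ and $v$ for the pullbacks to $\Gamma$.

For the sequence $(1,2,3,4,5,6,7,8)$ the relations are
\[
t_1^2=t_2^2=0,\quad t_3^2=t_1t_3,\quad t_4^2=(t_2+t_3)t_4,\quad t_k^2=t_{k-1}t_k\ \ (k\geqslant5).
\]
Here $u=t_8$, $u^5=t_4\cdots t_8$, $u^{5+j}=(t_2+t_3)^ju^5$ and $v=t_2u^5$. Therefore $Sq(v)=v(1+u)^5$, so $Sq^2v=uv$ and $Sq^4v=0$ in $H^*(\Gamma)$. The classes $uv=t_2t_3u^5$ and $u^7=t_1t_3u^5$ are linearly independent, so $Sq^2v=uv$ holds in $H^*(Z)$ as well. Since $u^2v=u^8=t_1\cdots t_8$, we also get $\alpha=\beta$.

For the sequence $(4,2,3,4,5,6,7,8)$ the relations are
\[
t_1^2=0,\quad t_2^2=t_1t_2,\quad t_3^2=t_1t_3,\quad t_4^2=(t_2+t_3)t_4,\quad t_5^2=(t_1+t_4)t_5,
\]
and $t_k^2=t_{k-1}t_k$ for $k\geqslant6$. Now $u^4=t_5\cdots t_8$, $u^{4+j}=(t_1+t_4)^ju^4$ and $v=t_2t_4u^4$. Hence $u^8=(t_2+t_3)^3t_4u^4=0$, while $Sq^4v=t_2^2t_4^2u^4=t_1\cdots t_8\neq0$. So $\alpha=1$.

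Finally, the Steenrod squares act on $H^*(Z)/(u)$. In this quotient $Sq^1v=Sq^2v=0$ and $Sq^{12}v=v^2\neq0$. The relation $Sq^4Sq^8=Sq^{12}+Sq^{11}Sq^1+Sq^{10}Sq^2$ shows that $Sq^8v\neq0$ there, and $s$ is the only nonzero element of degree $20$.
\end{proof}

\subsection{Generators for $H^*(\EIX)$}

\begin{lemma}\label{vlifts}
The class $v$ belongs to $\im\pi^*$.
\end{lemma}
\begin{proof}
Below degree $12$ the algebra $H^*(Z)$ agrees with $\Z_2[u]$, so $\pi^*$ is onto there. By (\ref{gysin}), $H^*(M)$ agrees with $\Z_2[a,b]$ in these degrees.

Let $K=\im\pi_!$, which is the annihilator of $b$. It is concentrated in even degrees. It is closed under the Steenrod squares, because $Sq(b)=bW$ and $W$ is invertible. Suppose that $c=\pi_!(v)\in\langle a^5,a^2b^2\rangle$ is nonzero. Since $Sq^1c\in K$ has odd degree, it vanishes, and so $c=a^2b^2$. Then $b^4=Sq^2c$ lies in
\[
K\cap H^{12}(M)=\langle\pi_!(uv),\pi_!(u^7)\rangle=\langle a^3b^2\rangle.
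\]
This is impossible, since multiplication by $b$ is injective on $H^9(M)=\langle b^3,a^3b\rangle$. Hence $\pi_!(v)=0$.
\end{proof}

By Proposition \ref{SqZ}, it follows that $s\in\im\pi^*$ too.

\begin{theorem}\label{generators}
The image of $\pi^*$ is the subalgebra generated by $u$, $v$ and $s$. If $y\in H^{12}(M)$ and $z\in H^{20}(M)$ satisfy $\pi^*(y)=v$ and $\pi^*(z)\equiv s\pmod u$, then $a,b,y,z$ generate $H^*(M)$, and they satisfy no relation of degree less than $30$.
\end{theorem}
\begin{proof}
The subalgebra generated by $u,v,s$ lies in $\im\pi^*$ and contains $120$ of the $240$ monomials (\ref{basisZ}). By (\ref{half}) it is the whole image. So $a,y,z$ generate $H^*(M)/(b)\cong\im\pi^*$, and induction on the degree shows that $a,b,y,z$ generate $H^*(M)$.

The map $\pi^*$ is onto below degree $30$, so multiplication by $b$ is injective on $H^r(M)$ for $r<28$. The classes $u,v,\pi^*(z)$ satisfy no relation below degree $30$. Thus a relation of degree less than $30$ among $a,b,y,z$ is divisible by $b$, and the quotient is again a relation. By induction on the degree, it is the zero polynomial.
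\end{proof}

We now single out one lift of $v$.

\begin{lemma}\label{normal}
There is a class $y\in H^{12}(M)$ such that $\pi^*(y)=v$ and
\begin{gather*}
Sq^1y=0,\quad Sq^2y=ay,\quad Sq^3y=by,\quad Sq^4y=a^2y+a^8,\\
Sq^5y=0,\quad Sq^6y=(a^3+b^2)y,\quad Sq^7y=a^2by.
\end{gather*}
\end{lemma}
\begin{proof}
All computations take place below degree $30$, where there are no relations. Start with any lift $y$ of $v$. The class $Sq^1y\in\langle a^5b,a^2b^3\rangle$ is killed by $Sq^1$, so it is a multiple of $a^2b^3=Sq^1(a^3b^2)$. Adding $a^3b^2$ to $y$ if necessary, we get $Sq^1y=0$.

By Proposition \ref{SqZ}, $\delta=Sq^2y+ay$ lies in $\ker\pi^*$, so $\delta\in\langle a^4b^2,ab^4\rangle$. The relation $Sq^2Sq^2=Sq^3Sq^1$ gives $(Sq^2+a)\delta=0$. By (\ref{Sq12}), $\delta$ is therefore a multiple of $ab^4=(Sq^2+a)b^4$. Adding $b^4$ to $y$ if necessary, we get $Sq^2y=ay$. Then $Sq^3y=by$, and
\[
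Sq^5y=Sq^2Sq^3y+Sq^4Sq^1y=Sq^2(by)=0.
\]

Again by Proposition \ref{SqZ}, $Sq^4y+a^2y+a^8\in\langle a^5b^2,a^2b^4\rangle$. This class is killed by $Sq^1$, so it equals $\kappa a^2b^4$ with $\kappa\in\Z_2$. It follows that $Sq^6y=Sq^2Sq^4y=(a^3+b^2)y+\kappa b^6$, and
\begin{align*}
Sq^4Sq^4y&=(a^4+ab^2)y+a^2Sq^4y+\kappa a^4b^4,\\
Sq^6Sq^2y&=(a^4+ab^2)y+a^2Sq^4y+\kappa ab^6.
\end{align*}
Since $Sq^4Sq^4=Sq^7Sq^1+Sq^6Sq^2$, we conclude that $\kappa=0$. The last formula follows from $Sq^7=Sq^1Sq^6$.
\end{proof}

We fix this class $y$ and define
\begin{equation}\label{defz}
z=Sq^8y+ab^2y+a^{10}.
\end{equation}
By Proposition \ref{SqZ}, Theorem \ref{generators} applies to $y$ and $z$.

\section{Cohomology algebra $H^*(\EIX)$}
\label{sec:algebra}

We turn to the relations. Let $F=X^4+aX^2+bX$.

\begin{proposition}\label{Sty}
We have $\St_X(y)=yF^3+h_{16}F^2+zF+y^2$.
\end{proposition}
\begin{proof}
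Here $F^2=X^8+a^2X^4+b^2X^2$ and, with $g_6=a^3+b^2$,
\[
F^3=X^{12}+aX^{10}+bX^9+a^2X^8+g_6X^6+a^2bX^5+ab^2X^4+b^3X^3.
\]
In view of Lemma \ref{normal} and (\ref{defz}), what remains to be shown is
\[
Sq^9y=b^3y,\qquad Sq^{10}y=az+a^8b^2,\qquad Sq^{11}y=bz.
\]
From $Sq^4Sq^5=Sq^9+Sq^8Sq^1+Sq^7Sq^2$ we obtain $Sq^9y=Sq^7(ay)=b^3y$. By (\ref{defz}), this also gives $Sq^1z=0$.

Next, $Sq^1g_6=a^2b$, $Sq^2g_6=ag_6$ and $Sq^4g_6=a^5$. The Cartan formula yields
\begin{align*}
Sq^4Sq^6y&=Sq^4(g_6y)=a^2g_6y+a^8g_6,\\
Sq^8Sq^2y&=Sq^8(ay)=a^2g_6y+az+a^{11}.
\end{align*}
As $Sq^{10}=Sq^4Sq^6+Sq^8Sq^2$, the formula for $Sq^{10}y$ follows. Applying $Sq^1$ to it gives the formula for $Sq^{11}y$.
\end{proof}

\subsection{The first two relations}

Let $A\subset H^*(M)$ be spanned by the homogeneous classes $c$ for which $\St_X(c)$ is a polynomial in $F$ with coefficients in $H^*(M)$. This is a subalgebra, and $y\in A$. Comparing the highest powers of $X$, we see that $A$ is concentrated in degrees divisible by $4$. For $c\in A$ of degree $4m$ define classes $\Sv^ic\in H^{4m+4i}(M)$ by
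\begin{equation}\label{defS}
\St_X(c)=\sum_{i=0}^m\Sv^i(c)F^{m-i},
\end{equation}
and put $\Sv^ic=0$ for $i>m$. Then $\Sv^0c=c$, $\Sv^mc=c^2$, and the $\Sv^i$ satisfy the Cartan formula. The next lemma is a twisted form of a familiar fact: in an unstable algebra concentrated in degrees divisible by $4$, the operations $Sq^{4i}$ behave like the $Sq^i$.

\begin{lemma}\label{key}
The operations $\Sv^i$ map $A$ to $A$ and satisfy the Adem relations.
\end{lemma}
\begin{proof}
Write $H=H^*(M)$ and $G=Y^4+aY^2+bY$. We have
\[
\St_X(a)=aX^2+bX+a^2,\quad \St_X(b)=b(X^3+aX+b),\quad \St_X(Y)=XY+Y^2,
\]
from which $\St_X(G)=G^2+FG$. So, for $c\in A$ of degree $4m$,
\[
\Theta=\St_X\St_Y(c)=\sum_{i=0}^m\St_X(\Sv^ic)\,(G^2+FG)^{m-i}.
\]
Thus $\Theta\in H[X,G]$. Since $\Theta$ is symmetric in $X$ and $Y$, it lies in $H[F,Y]$ as well. The ring $H[X,Y]$ is free over $H[F,G]$ on the monomials $X^kY^l$ with $k,l<4$, and therefore $\Theta\in H[F,G]$.

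As a polynomial in $G$, $(G^2+FG)^{m-i}$ is monic of degree $2(m-i)$, with coefficients in $H[F]$. Looking at the coefficients of $G^{2m},G^{2m-2},\dots$ in $\Theta$ in turn, we find that every $\St_X(\Sv^ic)$ lies in $H[F]$. Hence $\Sv^ic\in A$, and
\[
\Theta=\sum_{i,j}\Sv^j\Sv^i(c)\,F^{m+i-j}(G^2+FG)^{m-i}.
\]
This expression is symmetric in $F$ and $G$, which are algebraically independent over $H$. It has the same form as (\ref{BM}), so the $\Sv^i$ satisfy the Adem relations.
\end{proof}

\begin{proposition}\label{free}
The relations $g_{30}=g_{31}=0$ hold in $H^*(M)$, and $H^*(M)$ is a free $C$-module on the monomials $y^jz^k$ with $j<4$ and $k<2$.
\end{proposition}
\begin{proof}
Dividing $\St_X(a^8)=a^8X^{16}+b^8X^8+a^{16}$ by $F$ and using (\ref{groebner}), we get
\begin{equation}\label{Sth}
\St_X(h_{16})=h_{16}F^4+h_{24}F^2+h_{28}F+h_{16}^2+g_{30}X^2+g_{31}X.
\end{equation}
But $h_{16}=\Sv^1y$ belongs to $A$, by Proposition \ref{Sty} and Lemma \ref{key}. So $g_{30}=g_{31}=0$.

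By Theorem \ref{generators} and (\ref{relZ}), $H^*(M)/(a,b)=\Z_2[y,z]/(y^4,z^2)$. Hence the eight monomials generate $H^*(M)$ as a $C$-module. Also, there are relations $R_{40}$ and $R_{48}$ congruent modulo $(a,b)$ to $z^2$ and $y^4$. The algebra
\[
\Z_2[a,b,y,z]/(g_{30},g_{31},R_{40},R_{48})
\]
is finite-dimensional, so it is a graded complete intersection. Its dimension is
\[
\frac{30\cdot31\cdot40\cdot48}{2\cdot3\cdot12\cdot20}=8\cdot155,
\]
and its socle is one-dimensional, in degree $149-37=112$. It maps onto $H^*(M)$. A nonzero kernel would contain the socle, which contradicts $H^{112}(M)\neq0$. So the map is an isomorphism, and $\dim H^*(M)=8\dim C$. This proves the freeness.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Proposition \ref{Sty} and (\ref{Sth}) say that
\[
\Sv^1y=h_{16},\quad \Sv^2y=z,\quad \Sv^1h_{16}=0,\quad \Sv^2h_{16}=h_{24},\quad \Sv^3h_{16}=h_{28}.
\]
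In particular, $z$, $h_{24}$ and $h_{28}$ lie in $A$. The Adem relations then give
\begin{equation}\label{Svalues}
\begin{gathered}
\Sv^1z=y^2,\quad \Sv^2z=h_{28},\quad \Sv^3z=0,\\
\Sv^1h_{24}=h_{28},\quad \Sv^2h_{24}=\Sv^1h_{28}=\Sv^2h_{28}=0.
\end{gathered}
\end{equation}
It remains to find the class $q=\Sv^4z\in A$, of degree $36$. It satisfies
\begin{equation}\label{Sq}
\Sv^1q=\Sv^5z=z^2,\qquad \Sv^2q=\Sv^6z+\Sv^5\Sv^1z=\Sv^5(y^2)=0.
\end{equation}
By Proposition \ref{free} we can write, uniquely,
\[
q=\alpha y^3+\lambda_4yz+\lambda_{12}y^2+\lambda_{16}z+\lambda_{24}y+\lambda_{36},
\]
where $\alpha\in\Z_2$ and $\lambda_r\in C$ has degree $r$.

By (\ref{defS}), every $c\in A$ of degree $4m$ satisfies
\begin{equation}\label{test}
Sq^1c=0,\qquad Sq^2c=m\,ac.
\end{equation}
This applies to $q$ and to all $y^jz^k$. By the Cartan formula and freeness, each $\lambda_{4m}$ satisfies (\ref{test}) too. We compute from (\ref{Sq12}) and (\ref{groebner}), in the monomial basis of $C$:
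\[
\begin{array}{c|l|l}
4m&\text{basis of }\ker Sq^1&\text{images under }Sq^2+ma\\ \hline
4&a^2&b^2+a^3\\
12&a^6,\ b^4&a^7+a^4b^2,\ ab^4\\
16&a^8,\ a^2b^4&0,\ b^6\\
24&a^{12},\ a^6b^4,\ b^8&0,\ a^4b^6,\ 0\\
36&a^9b^6,\ a^6b^8,\ b^{12}&0,\ a^7b^8+a^4b^{10},\ ab^{12}
\end{array}
\]
In each row the nonzero images are linearly independent. Therefore
\[
q=\alpha y^3+\beta h_{16}z+\gamma h_{24}y+q',\qquad q'=\delta b^8y+\varepsilon a^9b^6,
\]
for some $\beta,\gamma,\delta,\varepsilon\in\Z_2$. The first three summands lie in $A$, so $q'\in A$. None of $F^9,F^8,\dots,1$ has a term with $X^{30}$, and hence $Sq^6q'=0$. On the other hand,
\[
Sq^6(b^8y)=(a^3b^8+b^{10})y,\qquad Sq^6(a^9b^6)=a^{12}b^6+a^9b^8=b^{14},
\]
and these two classes are linearly independent. So $q'=0$.

Now (\ref{Svalues}) and (\ref{Sq}) give
\[
0=\Sv^2q=\alpha(y^2z+h_{16}^2y)+(\beta+\gamma)(h_{24}z+h_{16}h_{28}).
\]
Thus $\alpha=0$ and $\beta=\gamma$, and
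\begin{equation}\label{z2}
z^2=\Sv^1q=\beta\,(h_{16}y^2+h_{28}y+h_{16}h_{24}).
\end{equation}
Write $\pi^*(z)=s+\nu u^4v+\mu u^{10}$. By (\ref{relZ}), applying $\pi^*$ to (\ref{z2}) gives
\[
u^{14}v+\nu u^8v^2=\beta(u^8v^2+u^{14}v).
\]
Hence $\beta=\nu=1$. For later use we record that
\begin{equation}\label{piz}
\pi^*(z)=s+u^4v+\mu u^{10}\quad\text{for some }\mu\in\Z_2.
\end{equation}

Since $a^8b^8=0$, we have $h_{16}h_{24}=a^{20}$, so (\ref{z2}) is the third relation of the theorem. Applying $\Sv^2$ to (\ref{z2}) we obtain
\[
y^4=(\Sv^1z)^2=\Sv^2(z^2)=h_{24}y^2+h_{28}z+h_{16}^3+h_{24}^2.
\]
This is the fourth relation, because $h_{16}^3+h_{24}^2=b^{16}=0$. These two relations can be taken as $R_{40}$ and $R_{48}$ in the proof of Proposition \ref{free}, which establishes the presentation. Finally,
\[
\St_X(z)=zF^5+y^2F^4+h_{28}F^3+(h_{16}z+h_{24}y)F+z^2.
\]
Setting $X=1$ here and in Proposition \ref{Sty} gives the total squares. \qed

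\subsection{Some additional facts about $H^*(\EIX)$}

\begin{corollary}
The classes $a^ib^ly^jz^k$, where $j<4$, $k<2$ and $a^ib^l$ is divisible by none of the monomials (\ref{LM}), form an additive basis of $H^*(\EIX)$. The mod $2$ Poincar\'e polynomial of $\EIX$ is
\[
\frac{(1-t^{30})(1-t^{31})(1-t^{40})(1-t^{48})}{(1-t^2)(1-t^3)(1-t^{12})(1-t^{20})},
\]
and its mod $2$ cup-length is $32$.
\end{corollary}
\begin{proof}
The first two claims follow from Proposition \ref{free}. The relations rewrite $z^2$ and $y^4$ as sums of monomials with more factors. So a longest nonzero monomial $a^ib^ly^jz^k$ has $j\leqslant3$ and $k\leqslant1$. It also has $i+l\leqslant28$, since $C$ vanishes above degree $56$. By Lemma \ref{Sq1C}, $a^{28}y^3z\neq0$.
\end{proof}

\begin{proposition}
The total Stiefel--Whitney class of $\EIX$ is $W^{-4}$. In particular, $\EIX$ is an unoriented boundary.
\end{proposition}
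\begin{proof}
Let $\int$ denote the coefficient of the top class. By Wu's theorem, the dual Stiefel--Whitney class $\overline w$ of a closed connected manifold is characterized by the identity $\int\overline w\,Sq(c)=\int c$ for all $c$.

In the $87$-manifold $G_{32,3}$ one has $w_1^{31}\neq0$ and $w_1^{32}=0$ \cite{Stong}. So $\int_Cc=\int_{G_{32,3}}w_1^{31}c$, and $Sq(w_1^{31})=w_1^{31}$. If $\eta$ is the canonical bundle, then $\overline w(G_{32,3})=w(\eta\otimes\eta)w(\eta)^{-32}$, which reduces to $W^2$ in $C$. Therefore
\begin{equation}\label{WuC}
\int_CW^2Sq(c)=\int_Cc\qquad\text{for all }c\in C.
\end{equation}

Let $N$ be the $C$-span of $1,y,z,y^2$. By Theorem \ref{main}, it is closed under $Sq$ and under squaring, and a product of two elements of $N$ has no $y^3z$ component. Hence the $y^3z$ component of a product of three elements of $N$ is the determinant of their coordinates with respect to $y,z,y^2$. For $Sq(y)$, $Sq(z)$ and $Sq(y^2)$ this determinant is
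\[
\begin{vmatrix}
W^3&W&1\\
h_{24}W+h_{28}&W^5+h_{16}W&W^4+h_{16}\\
h_{28}W^2&h_{28}&W^6+h_{16}W^2+h_{24}
\end{vmatrix}=\Delta^2,
\]
where $\Delta=W^7+h_{16}W^3+h_{24}W+h_{28}$. Setting $X=1$ in (\ref{Sth}) shows that $W\Delta=1$. So, for $c\in C$, $j<4$ and $k<2$, the number $\int_MW^4Sq(cy^jz^k)$ equals $\int_CW^2Sq(c)$ if $(j,k)=(3,1)$, and is zero otherwise. By (\ref{WuC}), $\overline w(M)=W^4$.

All Stiefel--Whitney classes of $M$ thus lie in $C$, which is zero in degree $112$. So all Stiefel--Whitney numbers vanish.
\end{proof}

\section{The case of integer coefficients}
\label{sec:integral}

Let $\rho$ denote reduction modulo $2$. Let $e,p\in H^*(M;\Z)$ be the Euler class and the first Pontryagin class of $\xi$, so that $2e=0$, $\rho(e)=b$ and $\rho(p)=a^2$.

\begin{proposition}\label{additive}
\begin{itemize}
\item[(a)] The map $\pi^*$ identifies $H^*(M;\Z[\frac12])$ with the subring
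\[
S=\Z[\tfrac12][p,v,s]/(r_{40},r_{48},r_{60}),\qquad p=u^2,
\]
of $H^*(Z;\Z[\frac12])$.
\item[(b)] We have $H^*(M;\Z)\cong\Z^{120}\oplus\Z_2^{560}$. The map $\rho$ induces isomorphisms from $H^*(M;\Z)\otimes\Z_2$ onto $\ker Sq^1$, and from the torsion subgroup onto $\im Sq^1$.
\item[(c)] An integral class killed by both $\pi^*$ and $\rho$ is zero.
\end{itemize}
\end{proposition}
\begin{proof}
By Theorem \ref{thmZ}, $H^*(Z;\Z[\frac12])=S\oplus uS$ is free over $S$, and $S$ is the part in degrees divisible by $4$. The class $u$ restricts to twice a generator on the fiber of $\pi$. By the Leray--Hirsch theorem, $H^*(Z;\Z[\frac12])$ is also free over $H^*(M;\Z[\frac12])$ on $1$ and $u$. So $H^*(M;\Z[\frac12])$ is torsion-free and has the same Poincar\'e polynomial as $S$. In particular, it is concentrated in degrees divisible by $4$, and (a) follows. The rank is $120$.

Since $Sq^1y=Sq^1z=0$, Lemma \ref{Sq1C} and Proposition \ref{free} give
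\begin{equation}\label{kerim}
\ker Sq^1=\bigoplus_{j<4,\,k<2}C_0\,y^jz^k,\qquad \im Sq^1=\bigoplus_{j<4,\,k<2}bC_0\,y^jz^k.
\end{equation}
These spaces have dimensions $680$ and $560$. The difference equals the rank, so the Bockstein spectral sequence has no higher differentials. This proves (b). By (a), the kernel of $\pi^*$ consists of torsion classes, so (c) follows from (b).
\end{proof}

\begin{lemma}\label{lifts}
The classes $v,s\in H^*(Z;\Z)$ are pulled back from classes of $H^*(M;\Z)$, again denoted by $v$ and $s$, for which $\rho(v)=y$ and $\rho(s)=z+a^4y$.
\end{lemma}
\begin{proof}
The integral classes $\pi_!(v)$ and $\pi_!(s)$ have degrees $10$ and $18$, so they are torsion. Their reductions vanish by Theorem \ref{generators}. Hence they are zero, and the integral Gysin sequence provides lifts.

By (\ref{piz}), the classes $\rho(v)+y$ and $\rho(s)+z+a^4y+\mu a^{10}$ are divisible by $b$. They are also killed by $Sq^1$, so they are multiples of $b^4=\rho(e^4)$ and $a^4b^4=\rho(p^2e^4)$, respectively. As $\pi^*(e)=0$, we can change the lifts so that both classes vanish.

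The class $r_{40}\in H^{40}(M;\Z)$ is killed by $\pi^*$, so it is torsion and $\rho(r_{40})\in\im Sq^1$. By Theorem \ref{main},
\begin{equation}\label{r40}
\rho(r_{40})=a^{20}+a^{14}y+(z+a^4y+\mu a^{10})^2=(a^{14}+h_{28})y+\mu a^{20}.
\end{equation}
Since $a^{20}\notin bC_0$ by Lemma \ref{Sq1C}, it follows from (\ref{kerim}) that $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
We first check the six relations in $H^*(M;\Z)$. They are all killed by $\pi^*$, by Theorem \ref{thmZ} and (\ref{pullback}). By Proposition \ref{additive}(c), it suffices to check them modulo $2$.

Note that $\rho(\tau)=a^{14}+h_{28}$. The classes $e(p^7+\tau)$, $e^3(p^6+e^8)$ and $r_{60}$ reduce to $g_{31}$, $g_{33}$ and $a^{30}$, which are zero. Equation (\ref{r40}) says that $\rho(r_{40})=\rho(\tau v)$. Finally, $\rho(s)^2=h_{28}y+a^{20}$, and so
\begin{align*}
\rho(r_{48})&=a^{24}+a^{14}\rho(s)+a^{12}y^2+a^4(h_{28}y+a^{20})+h_{24}y^2+h_{28}z\\
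&=(a^{14}+h_{28})\rho(s)+b^8y^2=\rho(\tau s+e^8v^2).
\end{align*}
If $R$ is the quotient ring in the statement, we thus have a homomorphism $\Psi:R\to H^*(M;\Z)$. By Proposition \ref{additive}(a), it becomes an isomorphism when $2$ is inverted.

The eight monomials $v^js^k$, $j<4$, $k<2$, generate $R\otimes\Z_2$ as a module over
\[
Q=\Z_2[p,e]/\big(p^{15},\ e(p^7+\tau),\ e^3(p^6+e^8)\big).
\]
We have $\dim Q/eQ=15$. Under the identification $p=a^2$, $e=b$, the ideal $eQ$ is a quotient of the $70$-dimensional algebra $D/J$ from the proof of Lemma \ref{Sq1C}. So $\dim(R\otimes\Z_2)\leqslant8\cdot85=680$. By (\ref{kerim}) and Lemma \ref{lifts}, $R\otimes\Z_2$ maps onto $\ker Sq^1$, which has dimension $680$. Hence $\Psi\otimes\Z_2$ is an isomorphism, and it follows that $\Psi$ is onto.

The ring $R/eR$ is finitely generated in each degree, has rank $120$, and has no odd torsion. Its reduction modulo $2$ has dimension at most $8\cdot15=120$, so it is a free abelian group. Therefore $eR$, which is killed by $2$, is the torsion subgroup of $R$ and a direct summand. In particular, it injects into $R\otimes\Z_2$. The kernel of $\Psi$ consists of torsion elements and maps to zero in $R\otimes\Z_2$, so it is zero.
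\end{proof}

Our argument does not cover EV and EVIII. It depends on the factor $S^3$ of the isotropy group, which makes a flag manifold into a sphere bundle over the symmetric space. The isotropy groups of EV and EVIII are simple, and the mod 2 cohomology of these two spaces remains to be determined.

\end{document}
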